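\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{On the maximum size packings of disks and balls\\ with large kissing radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}[claim]{Observation}

\begin{document}
\maketitle

\begin{abstract}
L.~Fejes T\'oth and A.~Heppes asked how many congruent balls can be arranged in successive layers around a given one, if every new ball has to touch a ball of the previous layer. We find the leading term of the answer for $n$ layers in every dimension, and the exact order of the second term in the plane and in space. The maximum is $\frac{2\pi}{\sqrt3}n^2-\Theta(n^{4/3})$ in the plane and $\frac{4\sqrt2\,\pi}{3}n^3-\Theta(n^2\log n)$ in space.
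\end{abstract}

\section{Introduction}

A \emph{packing} is a family of balls of unit diameter in $\R^d$, $d\ge2$, with disjoint interiors. We identify it with the set of its centers. Its \emph{contact graph} joins centers at distance exactly $1$, and the distance in this graph is the \emph{kissing distance}. A packing has \emph{kissing radius} $n$ if all its balls are within kissing distance $n$ of one of them, the \emph{source}. Let $f_d(n)$ be the maximum size of such a packing.

The number $f_d(1)-1$ is the classical kissing number. Fejes T\'oth and Heppes~\cite{FH} proved that $f_2(2)=19$, estimated $f_3(2)$ and $f_4(2)$, and raised the problem of adding further layers. Golovanov~\cite{G}, whose terminology we follow, proved the conjecture $f_2(3)=37$ recorded in~\cite{FL}. These planar values agree with the count $3n^2+3n+1$ given by the hexagonal packing. Golovanov also announced, without proof, that $f_2(n)=(2\pi/\sqrt3+o(1))n^2$. We know of no earlier result on the second term, or on the asymptotics for $d\ge3$.

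Let $\delta_d$ be the maximum density of a packing in $\R^d$. A Euclidean ball of radius $n$ has room for $\delta_d(2n)^d+O(n^{d-1})$ centers. To reach its boundary in $n$ steps, however, one needs almost straight chains of touching balls in all directions, while the hexagonal and the face-centered cubic packings have such chains in only a few directions. Our main result determines the price of this conflict.

\begin{theorem}\label{main}
As $n\to\infty$,
$$f_2(n)=\frac{2\pi}{\sqrt3}\,n^2-\Theta(n^{4/3}),\qquad
f_3(n)=\frac{4\sqrt2\,\pi}{3}\,n^3-\Theta(n^2\log n).$$
\end{theorem}

The construction works in all dimensions. In the dimensions $8$ and $24$ it loses much less per unit of boundary area.

\begin{theorem}\label{all}
For every $d\ge2$ we have $f_d(n)=(1+o(1))\,\delta_d(2n)^d$. If $d\in\{8,24\}$, then
$f_d(n)=\delta_d(2n)^d+O(n^{d-1}\log\log n)$.
\end{theorem}

The lower bounds come from a branching tree of chains inserted into a dense packing. Its geometry resembles that of Steiner shallow-light trees~\cite{ES,So} and of branching microstructures~\cite{KM}. For the upper bounds we compare the packing locally with a perfect crystal and carry the comparison along curves, in the spirit of Burgers circuits and of the crystallization proofs~\cite{Th,FTh}. In the plane we represent the packing by an approximate solution of the Helmholtz equation; a similar representation underlies phase field crystal models~\cite{EG}. In space we rely on Hales's computer-assisted proof of the Kepler conjecture~\cite{H}, including its equality case.

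Section~2 derives both theorems from three key lemmas. Section~3 contains the construction, and Section~4 a stability form of the density bounds. The third lemma is proved in Sections~5 and~6, except for one claim, which is left to Appendix~A.

\section{Proof of the theorems modulo the key lemmas}

\subsection{Definitions}

The source is always at the origin. We write $B(p,r)$ for the open ball, $B_n$ for the closed ball of radius $n$ about the origin, and $\nu(x)=x/|x|$. The notation $a\lesssim b$ means $a=O(b)$. A \emph{chain} is a sequence of distinct points that form a packing, with consecutive points at distance $1$. A packing is \emph{saturated} if every point of $\R^d$ is at distance less than $1$ from it. Put
$$\lambda=\lambda_d(n)=\begin{cases}n^{1/3},&d=2,\\ \log n,&d=3,\\ \log\log n,&d\ge4.\end{cases}$$

A \emph{crystal} is a congruent copy of the hexagonal packing if $d=2$, and any close packing of hexagonal layers if $d=3$. It is the vertex set of a tiling by regular triangles, or by regular tetrahedra and octahedra. We call the tiles \emph{cells}. Up to congruence, crystals have finitely many patches of any given radius about a vertex.

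Let $Y$ be a saturated packing in $\R^2$ or $\R^3$. Two sets are \emph{$\varepsilon$-close on a ball} if each point of either set in that ball is within $\varepsilon$ of the other set. For $x\in Y$, let $e(x)\in[0,1]$ be the least $\varepsilon$ such that $Y$ is $\varepsilon$-close on $B(x,10)$ to a crystal containing $x$. Fix such a crystal $\Gamma_x$. The \emph{energy} of a set $S\subset\R^d$ is
$$E(S)=\sum_{x\in Y,\ \dist(x,S)\le5}e(x).$$
A unit vector $u$ is \emph{$L$-reached} if some chain in $Y$ with at most $n$ steps starts at the origin and ends within distance $1$ of the segment $\{ru: n-L\le r\le n-1\}$.

\subsection{Outline of the proofs}

\begin{lemma}\label{construct}
If $\R^d$ has a periodic packing $Z$ of density $\delta$ with a connected contact graph, then $f_d(n)\ge\delta(2n)^d-O(n^{d-1}\lambda)$, where the constant depends on $Z$.
\end{lemma}

\begin{lemma}\label{stability}
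There are $c,C>0$ such that, for $d\in\{2,3\}$, every saturated packing $Y$ satisfies
$$|Y\cap B_n|+cE(B_n)\le\delta_d(2n)^d+Cn^{d-1}.$$
\end{lemma}

\begin{lemma}\label{obstruction}
Let $d\in\{2,3\}$. There is no sequence of triples $(n,Y,L)$, with $Y$ a saturated packing and $n\to\infty$, such that
$$2\le L=o(\lambda),\qquad E(B_n)\le Ln^{d-1},$$
and a uniformly random unit vector is $L$-reached with probability $1-o(1)$.
\end{lemma}

\begin{proof}[Deriving Theorem~\ref{main}]
We have $\delta_2=\pi/\sqrt{12}$ and $\delta_3=\pi/\sqrt{18}$. The lower bounds on $f_d(n)$ follow from Lemma~\ref{construct} for the hexagonal and the face-centered cubic lattices.

Suppose that an upper bound fails. Then for infinitely many $n$ there is a packing $X\subset B_n$ of kissing radius $n$ with $|X|\ge\delta_d(2n)^d-\varepsilon n^{d-1}\lambda$, where $1/\lambda\le\varepsilon=o(1)$. Extend $X$ to a saturated packing $Y$. By Lemma~\ref{stability},
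$$E(B_n)+|(Y\cap B_n)\setminus X|\lesssim\varepsilon n^{d-1}\lambda.$$
Put $L=\sqrt\varepsilon\,\lambda$. If $u$ is not $L$-reached, then the segment $\{ru:n-L\le r\le n-1\}$ is covered by the balls of radius $1$ about the points of $(Y\cap B_n)\setminus X$. Comparing volumes, we see that such $u$ have measure $O(\sqrt\varepsilon)$. This contradicts Lemma~\ref{obstruction}.
\end{proof}

\begin{proof}[Deriving Theorem~\ref{all}]
Every packing $X\subset B_n$ has at most $\delta_d(2n+2)^d$ points. Otherwise, take a periodic packing of density sufficiently close to $\delta_d$ and a randomly translated periodic family of disjoint balls of radius $n+1$. Replacing the contents of each ball by a copy of $X$ would give expected density greater than $\delta_d$.

The lattice $E_8$ and the Leech lattice are optimal~\cite{V,CKMRV} and are generated by their shortest vectors. Hence Lemma~\ref{construct} gives the second assertion.

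For the first, take a packing of the torus $\R^d/M\mathbb Z^d$ of density $\delta_d-o(1)$, where $M\to\infty$ is an integer. Insert the integer points of the coordinate axes and delete the $O(M)$ balls that they overlap. If some balls are outside the contact component of the axes, translate all of them together until one touches this component, and repeat. The final packing lifts to a connected periodic packing of density $\delta_d-o(1)$, to which Lemma~\ref{construct} applies.
\end{proof}

\section{Proof of Lemma~\ref{construct}}

\subsection{Attaching chains}

\begin{observation}\label{attach}
Let $T$ be a finite packing and $p_0,\dots,p_m$ a chain with $\dist(p_0,T)\ge2>\dist(p_m,T)$. Let $p_i$ be its first point with $\dist(p_i,T)<2$. Then there is $y$ with $|y-p_i|=\dist(y,T)=1$, and $T\cup\{p_0,\dots,p_i,y\}$ is a packing.
\end{observation}

\begin{proof}
On the unit sphere about $p_i$, the distance to $T$ is at least $2$ at $p_{i-1}$ and is less than $1$ somewhere. So it equals $1$ at some point $y$. For $j<i$ we have $\dist(p_j,T)\ge2$. This gives both $|p_j-y|\ge1$ and $\dist(p_i,T)\ge1$.
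\end{proof}

We call this operation \emph{attaching} the chain to $T$. To attach a curve, we first inscribe a chain in it. Start at its initial point $p_0$, and let $p_{i+1}$ be the last point of the curve at distance $1$ from $p_i$. Stop when the end of the curve is at distance less than $1$.

The \emph{excess} of a point $x$ of a packing is its kissing distance from the source minus $|x|$. The excess of a curve from $p$ to $q$ is its length minus $|p|-|q|$; it does not increase on passing to a subarc. A \emph{batch} is a family of curves or chains at mutual distances at least $10$. Members of a batch do not interact when attached. So attaching a batch of curves of excess at most $\xi$ raises the maximum excess in $T$ by at most $\xi+4$.

\subsection{Building a tree}

\begin{claim}\label{tree}
For large $n$ there is a connected packing $T\ni0$ with $O(n^{d-1}\lambda)$ points, all of excess $O(\lambda)$, such that $\dist(x,T)\lesssim1+(n-|x|)^{2/3}$ for all $x\in B_n$.
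\end{claim}

\begin{proof}
Put $a=2/3$ if $d=2$, and $a=1/2$ otherwise. Put $\eta=0$ if $d\le3$, and $\eta=1/(8d)$ otherwise. Let $\sigma_1$ be a large constant, let $\sigma_{i+1}=4\sigma_i^{1+\eta}$, and let $k$ be the last index with $\sigma_k\le n/8$. Denote the disjoint intervals
$$[\sigma_1,2\sigma_1],\ \dots,\ [\sigma_k,2\sigma_k],\ [n-2\sigma_k,n-\sigma_k],\ \dots,\ [n-2\sigma_1,n-\sigma_1]$$
by $[r_j,r_j+s_j]$, $1\le j\le2k$. The numbers $\omega_j=s_j^a/r_j$ satisfy $1<\omega_j/\omega_{j+1}\lesssim s_j^\eta$, with an absolute constant. Choose sets $N_1\subset\dots\subset N_{2k}$ in the unit sphere so that $N_j$ is maximal $\omega_j$-separated in the angular metric.

We build $T$ in stages. Before stage $j$, its points of norm at least $r_j-1$ will be exactly the points $iv$ with $v\in N_j$ and integer $i\in[r_j-1,n]$. For $j=1$ this is achieved by attaching to $\{0\}$, one at a time, the $O(1)$ segments from $nv$ to $0$, $v\in N_1$.

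At stage $j<2k$, assign each vector of $N_{j+1}\setminus N_j$ to a nearest vector of $N_j$. Let $v_1,\dots,v_m$ be assigned to $u$, listed by nonincreasing distance from $u$. Then $m\lesssim s_j^{\eta(d-1)}\le s_j^{1/8}$. We describe a curve $\gamma_l$, parametrized by the radius. It leaves the ray of $u$ at radius $r_j+ls_j/(2m)$. Its direction then moves along the geodesic from $u$ to $v_l$ at the rate $2\omega_j/s_j$, arriving by radius $r_j+s_j$. After that it goes radially to $nv_l$. Its transversal speed is at most $4s_j^{a-1}$. Hence, traversed inwards, it has excess $O(s_j^{2a-1})$.

Compare $\gamma_l$ and $\gamma_{l'}$, $l<l'$, at a common radius. If $\gamma_l$ is still turning, then their angular distances from $u$ differ by at least $\omega_j/m$. Otherwise $\gamma_l$ has direction $v_l$. In this case the direction $v$ of $\gamma_{l'}$ satisfies
$$\dist(v,v_l)\ge\dist(u,v_{l'})-\dist(u,v)=\dist(v,v_{l'}),$$
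so $\dist(v,v_l)\ge\omega_{j+1}/2$. Both curves have speed at most $2$, and thus their Euclidean distance is $\gtrsim s_j^{a-1/8}$. This exceeds $10$ if $\sigma_1$ is large. Curves belonging to two vectors of $N_j$ at distance at least $3\omega_j$ are also more than $10$ apart.

Consequently the curves of stage $j$ split into $O(1)$ batches. We attach them, traversed inwards. At radii above $r_j+s_j+5$ all chains lie on widely separated rays, so none of them stops there. This gives the property required before stage $j+1$.

The maximum excess at the end is $O(\sum_j(1+s_j^{2a-1}))=O(\lambda)$. Stage $j$ adds $O(\omega_{j+1}^{1-d}(n-r_j))$ points. The stages $j<k$ together add $O(n^{1+(1-a)(d-1)})=O(n^{d-1}\lambda)$ points. For $j\ge k$ we have $n-r_j\lesssim s_{j+1}^{1+\eta}$, so these stages add
$$O\Bigl(n^{d-1}\sum_{i\le k}\sigma_i^{1+\eta-a(d-1)}\Bigr)=O(n^{d-1}\lambda)$$
points. Indeed, the exponent is $1/3$ for $d=2$, zero for $d=3$, and negative for $d\ge4$.

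Finally, if $r_j\le|x|\le r_{j+1}$, then
$$\dist(x,T)\le1+r_{j+1}\omega_j\lesssim s_j^\eta s_{j+1}^a\lesssim s_{j+1}^{2/3}\le(n-|x|)^{2/3}.$$
The remaining points of $B_n$ are within $O(1)$ of $T$.
\end{proof}

\subsection{Filling the gaps}

Adding periodically balls that touch $Z$, as long as there is room, we may assume that $Z$ is saturated.

\begin{claim}\label{fill}
There is $R=R(Z)$ such that $T$ extends to a packing that contains every $z\in Z$ with $\dist(z,T)\ge R$, at kissing distance $O(\dist(z,T))$ from $T$.
\end{claim}

\begin{proof}
Since $Z$ is periodic, connected and saturated, there is $b$ with the following property. For $z\in Z$ and any point $p$, some chain in $Z$ with at most $b(|z-p|+1)$ steps starts at $z$, stays within $b$ of $[z,p]$, and ends at distance less than $1$ from $p$. We say that it \emph{shadows} the segment.

Take $h$ large in terms of $b$, and put $R=h^2$. Let $S$ be a maximal $h$-separated subset of $Z'=\{z\in Z:R\le\dist(z,T)\le R+2\}$. For each $z\in S$, take a chain shadowing the segment from $z$ to a nearest point of $T$. These chains have bounded length and split into $O(1)$ batches. Attach the batches in turn; below, $T$ still denotes the original tree. Every point of $S$ is now at kissing distance $O(1)$ from $T$.

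A point of the chain of $z$ that is farther than $R-h/3$ from $T$ lies within $h/3+2b+2$ of $z$. Such points of different chains are therefore far apart. It follows that the attachments are possible, and that all extra points $y$ from Observation~\ref{attach} satisfy $\dist(y,T)\le R-h/3+4$. So we may add all $z\in Z$ with $\dist(z,T)\ge R-h/4$.

Let $\dist(z,T)\ge R$. Shadowing a segment directed to a nearest point of $T$, we get from $z$ to $Z'$. Then we shadow a segment of length at most $h$ to a point of $S$. This segment stays at distance at least $\sqrt{R^2-h^2/4}\ge R-1$ from $T$. Thus both chains belong to the packing.
\end{proof}

By Claims~\ref{tree} and~\ref{fill}, each $z\in Z\cap B_n$ with $\dist(z,T)\ge R$ has excess $O(\lambda+(n-|z|)^{2/3})$. Its kissing distance from the source is thus at most $n$ if $|z|\le n-C\lambda$, for a suitable $C$. These two conditions exclude only $O(n^{d-1}\lambda)$ points of $Z\cap B_n$. Keeping the balls at kissing distance at most $n$ from the source proves Lemma~\ref{construct}.

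\section{Proof of Lemma~\ref{stability}}

We use Theorems~1.5--1.7 of~\cite{H}, rescaled to unit diameter. To each point $x$ of a saturated packing $Y\subset\R^3$ they assign a decomposition star, which records the positions of the centers near $x$. The stars form a compact space. This space carries a continuous function $F\ge0$, a positive multiple of $8\,\mathrm{pt}-\sigma$ in the notation of~\cite{H}, such that
\begin{equation}\label{hales}
\sum_{x\in Y\cap B(p,r)}\bigl(v_d+F(x)\bigr)\le\vol B(p,r)+Cr^{d-1}\qquad(p\in\R^d,\ r\ge1),
\end{equation}
where $v_3=1/\sqrt2$. The function vanishes only if the other centers within distance $1.255$ form the face-centered cubic or the hexagonal-close kissing arrangement. The constant $C$ can be chosen independently of $Y$; otherwise we could put increasingly bad finite pieces far apart in one saturated packing.

In the plane, \eqref{hales} holds with $v_2=\sqrt3/2$ and with $v_2+F(x)$ equal to the area of the Voronoi cell. Here $F\ge0$, with equality only for the hexagonal kissing arrangement~\cite{FT}.

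Put $G=\delta_d(2n)^d-|Y\cap B_n|+C'n^{d-1}$ with $C'$ large. Then $n^{d-1}+\sum_{x\in Y\cap B_n}F(x)\lesssim G$, and we have to show that $E(B_n)\lesssim G$.

Fix a small $\varepsilon>0$. Call $x\in Y$ \emph{regular} if $Y$ is $\varepsilon$-close to a crystal on $B(x,30)$. A packing in which every ball has one of the above kissing arrangements is a crystal~\cite[Section~1.3]{DSP}. By compactness, $x$ is regular whenever $F$ is small enough at all centers in a large enough ball about $x$. So $B_n$ contains $O(G)$ irregular points.

The cells of the crystal at a regular point $x$ correspond to slightly perturbed cells with vertices in $Y$. Distinct perturbed cells have disjoint interiors, because nearby ones come from a small perturbation of one tiling with simplicial facets.

The regular triangle, tetrahedron and octahedron are infinitesimally rigid, and their edge lengths are local coordinates for their shapes. Suppose that a cell of volume $v$ is perturbed to have edges $1+\varepsilon_1,\dots,1+\varepsilon_m$. By symmetry and homogeneity, its volume becomes
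$$v\Bigl(1+\frac dm\sum\varepsilon_i\Bigr)+O\Bigl(\sum\varepsilon_i^2\Bigr)\ge v+c\sum\varepsilon_i.$$
The inequality holds because all $\varepsilon_i$ are small and nonnegative.

Share the volume of each cell equally among its vertices. A vertex of a crystal lies in six triangles, or in eight tetrahedra and six octahedra, and receives exactly $v_d$. Hence a regular point $x$ receives at least $v_d+c's(x)$, where $s(x)$ is the total elongation of the edges of its cells. Comparison with $\vol B_{n+2}$ gives $\sum s(x)\lesssim G$, the sum being over the regular points of $B_n$.

If all points of $Y\cap B(x,15)$ are regular, then $Y\cap B(x,12)$ is obtained by gluing boundedly many of their cells along facets. Thus $e(x)\lesssim\sum_{|y-x|<15}s(y)$. The other points, and those near the boundary of $B_n$, contribute $O(G)$ since $e\le1$. This proves Lemma~\ref{stability}.

\section{Chains and transport}

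From now on we assume that a sequence as in Lemma~\ref{obstruction} exists. Random choices are uniform, and ``with high probability'' means with probability $1-o(1)$. Bounds on expectations are turned into bounds with high probability by Markov's inequality.

\subsection{Almost radial chains}

For every $L$-reached $u$, fix a corresponding chain $x_0=0,x_1,\dots,x_m$ and put $\theta_i=|x_i-x_{i-1}-\nu(x_i)|$. Clearly,
$$n-L-1\le m\le n,\qquad i-L-1\le|x_i|\le i,\qquad|\nu(x_m)-u|\lesssim1/n.$$

\begin{observation}\label{radial}
We have $\sum\theta_i^2\le2(L+1)$. If $n/5\le i\le j\le m$, then
$$n\,|\nu(x_j)-\nu(x_i)|+|x_j-x_i-(j-i)\nu(x_i)|\lesssim\sum_{i<l\le j}\theta_l.$$
\end{observation}

\begin{proof}
The first bound is the sum of the inequalities
$$\theta_i^2/2=1-(x_i-x_{i-1})\cdot\nu(x_i)\le1-|x_i|+|x_{i-1}|.$$
The point $x_{l-1}$ is within $\theta_l$ of the ray through $x_l$, so $|\nu(x_l)-\nu(x_{l-1})|\lesssim\theta_l/n$. Summing first these differences and then the steps gives the second bound.
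\end{proof}

\subsection{Transport of crystals}

Fix a small absolute constant $\varepsilon_0$. Call $x\in Y$ \emph{good} if $e(x)<\varepsilon_0$. Call a set \emph{clean} if all points of $Y$ within distance $5$ of it are good. For $p\in\R^d$, choose a nearest point $p^*\in Y$ and write $\Gamma_p=\Gamma_{p^*}$.

Let $x,y$ be good and $|x-y|\le3$. Then $\Gamma_x$ and $\Gamma_y$ both approximate $Y$ on $B(x,7)$. Since there are finitely many patches up to congruence, some isometry $g_{xy}$ makes $\Gamma_y$ coincide with $\Gamma_x$ in $B(x,6)$ and moves the points of this ball by $O(e(x)+e(y))$. It is determined by sending the vertices of one cell of $\Gamma_y$ to the nearby points of $\Gamma_x$. Hence $g_{xy}g_{yz}=g_{xz}$ for good points at mutual distances at most $3$.

Given a clean curve from $p$ to $q$, divide it by points $p=p_0,\dots,p_m=q$ into arcs of diameter at most $1$. Its \emph{transport} is $g_{p_0^*p_1^*}\cdots g_{p_{m-1}^*p_m^*}$. By the last identity, the transport does not depend on the subdivision and is invariant under homotopy through clean curves with the same endpoints. We denote the transport along the segment $[p,q]$ by $g_{pq}$, and its linear part by $A_{pq}$.

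\begin{observation}
If $[p,q]$ is clean and $\sigma=E([p,q])$, then
\begin{align}
\|A_{pq}-I\|&\lesssim\sigma,\label{rot}\\
|g_{pq}(q)-q|&\lesssim\sum_{\dist(y,[p,q])\le5}e(y)(1+|y-q|),\label{shift}\\
\bigl||g_{pq}(q)-p|-|q-p|\bigr|&\lesssim\sigma+\sigma^2|q-p|.\label{length}
\end{align}
\end{observation}

\begin{proof}
Divide the segment into $\lceil|q-p|\rceil$ equal parts. For isometries $g_i$ we have $|g_1\cdots g_m(q)-q|\le\sum|g_i(q)-q|$, and similarly for their linear parts. This gives \eqref{rot} and \eqref{shift}. Next, $g_{pq}(q)-p=\sum A_{pp_i}(p_{i+1}-p_i)+O(\sigma)$. The sum has length at most $|q-p|$. Each of its terms makes an angle $O(\sigma)$ with $q-p$, so its length is at least $(1-O(\sigma^2))|q-p|$.
\end{proof}

\section{Proof of Lemma~\ref{obstruction}}

\subsection{Case $d=2$}

The idea is that a straight chain acts as the front of a plane wave. The wave travels through a region of small energy without turning, so it cannot arrive parallel to a second chain that has a different direction.

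Let $\kappa=4\pi/\sqrt3$. Fix a Schwartz function $\chi$ whose Fourier transform is radial, is supported in $\kappa/2<|\xi|<3\kappa/2$, and equals $\sqrt3/2$ for $|\xi|=\kappa$. For a packing $X$ put $\psi_X(p)=\sum_{x\in X}\chi(p-x)$. This function and its derivatives are bounded uniformly in $X$. For a crystal $\Gamma\ni x$, Poisson summation gives
\begin{equation}\label{waves}
\psi_\Gamma(p)=\sum_{j=1}^6\exp\bigl(i\xi_j\cdot(p-x)\bigr),
\end{equation}
where the $\xi_j$ are the vectors of length $\kappa$ orthogonal to the edges of $\Gamma$. In particular, $(\Delta+\kappa^2)\psi_\Gamma=0$. Put $\psi=\psi_Y$ and $\tilde e(p)=\sum_{y\in Y}e(y)(1+|p-y|)^{-4}$.

\begin{observation}\label{helm}
The derivatives of $\psi-\psi_{\Gamma_p}$ of orders $0,1,2$ at the point $p$ are $O(\tilde e(p))$. Hence $|(\Delta+\kappa^2)\psi|\lesssim\tilde e$.
\end{observation}

\begin{proof}
For $\rho=1,2,4,\dots$ put $E_\rho=E(B(p,4\rho))$. A planar crystal is determined by one cell, so $g_{pq}(\Gamma_q)=\Gamma_p$ for every clean segment. If $\rho E_\rho$ is less than a small constant, then \eqref{rot} and \eqref{shift} show that $Y$ and $\Gamma_p$ are $O(\rho E_\rho)$-close on $B(p,3\rho)$.

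Split $\chi$ by a smooth dyadic partition of unity. By rapid decay, the piece of scale $\rho$ contributes $O(\rho^{-11}\min(1,\rho E_\rho))$ to each difference. Finally, $\sum_\rho\rho^{-10}E_\rho\lesssim\tilde e(p)$.
\end{proof}

Fix a large $K$, and put $\alpha=n^{-1/3}$ and $\ell=Kn^{1/3}$. Constants in $O(\cdot)$ will not depend on $K$. Choose a random unit vector $u$ and a random $r\in[n/4,n/2]$. Let $u'$ be $u$ rotated counterclockwise by $\alpha$. With high probability, $u$ and $u'$ are both $L$-reached.

For each of our chains, $\sum\theta_i\lesssim\sqrt{nL}=o(n^{2/3})$. So the sum of $\theta_i$ over $r-\ell\le i\le r+2\ell$ has expectation $o(1)$. By Observation~\ref{radial}, the following holds with high probability. These parts of the two chains are within $o(1)$ of arithmetic progressions of step $1$ on two rays $R_1,R_2$ from the origin, whose directions are $u+o(\alpha)$ and $u'+o(\alpha)$.

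Let $Q$ be the set of points with norm in $[r-\ell,r+2\ell]$ and direction within $2\alpha$ of $u$. Since $\int_{B_{2n/3}}\tilde e\lesssim Ln$, the expectation of $\int_Q\tilde e$ is $O(\ell\alpha L)=o(\ell)$. Fix $u$ and $r$ for which the rays exist and $\int_Q\tilde e=o(\ell)$.

Take $R_1$ as the positive first axis. Let $b$ be a fixed smooth function supported in $[0,1]$ with integral $1$, and put
$$v(p_1,p_2)=b\bigl((p_1-r)/\ell\bigr)\exp(-i\kappa p_2),\qquad
I_j=\int_{R_j}(v\,\partial_N\psi-\psi\,\partial_Nv),$$
where $N$ is the counterclockwise unit normal. Between the rays, the support of $v$ lies in $Q$ and has area $O(\ell n\alpha)$. Also $(\Delta+\kappa^2)v=O(\ell^{-2})$. Green's identity and Observation~\ref{helm} give
\begin{equation}\label{green}
I_2-I_1=o(\ell)+O(n\alpha/\ell)=o(\ell)+O(\ell/K^2).
\end{equation}

Let $\Gamma^j$ be the crystal containing the progression on $R_j$. Values of $\tilde e$ at points within distance $1$ are comparable, so its integral over $R_j\cap\operatorname{supp}v$ is $o(\ell)$. Thus $\tilde e(p)=o(1)$ on this set, outside a subset of length $o(\ell)$. At such $p$, the crystal $\Gamma_p$ has an edge near $p$ within $o(1)$ of an edge of the progression. Hence $\psi$ and $\psi_{\Gamma^j}$ differ at $p$ by $o(1)$, and so do their gradients. We may therefore replace $\psi$ by $\psi_{\Gamma^j}$ in $I_j$, with an error $o(\ell)$.

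Along $R_j$, two waves in \eqref{waves} have frequency $0$ and four have frequency $\pm2\pi$. In $I_1$, the wave $\exp(i\kappa p_2)$ contributes $2i\kappa\ell$, the opposite wave contributes $0$, and the others contribute $O(1)$. On $R_2$, the function $v$ adds $-(1+o(1))\kappa\alpha$ to each frequency. Integration by parts then bounds all six contributions by $O(1/\alpha)=O(\ell/K)$. So
$$I_1=2i\kappa\ell+o(\ell),\qquad I_2=O(\ell/K)+o(\ell).$$
For large $K$ this contradicts \eqref{green}.

\subsection{Case $d=3$, general observations}

In space the orientation of the cells may change at no cost in energy, because a crystal need not be a lattice. We first describe these changes.

The \emph{type} of a cell is the face-centered cubic lattice generated by its edge vectors. Each type has four hexagonal planes through the origin. Two types are \emph{adjacent} if one is the reflection of the other in such a plane. Distances between types are measured in the resulting graph. The acyclicity below is a version of \'Swierczkowski's theorem on chains of tetrahedra~\cite{Sw}.

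\begin{observation}\label{types}
Each component of the graph of types is a $4$-regular tree. If $\Lambda'$ is adjacent to $\Lambda$, then $\Lambda'\subset\frac13\Lambda$.
\end{observation}

\begin{proof}
Rescale $\Lambda$ to the lattice of integer vectors with even coordinate sum. The four reflections satisfy $3S_i=3I-2m_im_i^{T}$, where $m_i\in\{\pm1\}^3$ and $m_i\cdot m_j=\pm1$ for $i\ne j$. This gives the inclusion. A nonbacktracking walk of length $k\ge1$ leads to $S\Lambda$, where $S=S_{i_1}\cdots S_{i_k}$ and consecutive indices differ. Then $3^kS\equiv\pm m_{i_1}m_{i_k}^T\not\equiv0\pmod3$. So $S$ is not an integer matrix, whereas all symmetries of $\Lambda$ are.
\end{proof}

The cells of a crystal have one type or two adjacent types. Cells of different types are separated by hexagonal layers, called \emph{twin planes}, and these are all parallel. We \emph{label} a twin plane by the corresponding edge of the tree; the label determines its normal. Planes labelled by consecutive edges $\Lambda\Lambda'$ and $\Lambda'\Lambda''$ make the angle $\arccos\frac13$, and their common line is parallel to a shortest vector of $\Lambda'$. For $p\in\R^3$, let $\Lambda_p$ be the type of a cell of $\Gamma_p$ containing $p$.

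Let $U$ be an open convex set with $E(U)$ sufficiently small, and let $p\in U$. For $x\in Y$ within $3/2$ of a point $q\in U$, put $g_x=g_{pq}g_{q^*x}$. By homotopy invariance this does not depend on $q$. Take a smooth partition of unity $(\phi_x)_{x\in Y}$ with bounded gradients, with $\phi_x$ supported in $B(x,3/2)$ and $\phi_{p^*}(p)=1$. We call $\Phi=\sum\phi_xg_x$ the \emph{development} of $U$ based at $p$. By \eqref{rot},
$$\Phi(p)=p,\qquad\|D\Phi-I\|\lesssim E(U),\qquad|\Phi(q)-g_{pq}(q)|\lesssim E(U).$$
Thus $\Phi$ is a diffeomorphism onto its image. The tilings of the crystals $g_{pq}(\Gamma_q)$, each taken near $\Phi(q)$, agree on overlaps. They give an exact tiling of $\Phi(U)$, which is locally the tiling of a crystal. This has the following consequences.

\begin{observation}\label{persist}
Along a curve in $\Phi(U)$, the type crosses an edge of the tree only where the curve meets a twin plane with that label. If $\Pi$ is a twin plane at some point, it remains one on the whole component of $\Pi\cap\Phi(U)$ containing that point. Two nonparallel planes are never twin planes at the same point.
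\end{observation}

The next claim says that a straight chain aligns the crystal around it.

\begin{claim}\label{align}
Let $w\to\infty$. Suppose that $x_0,\dots,x_w\in Y$ satisfy $x_i=x_0+iv+o(1)$ uniformly, for a unit vector $v$, and that $E(B(x_0,Kw))=o(w)$ for every fixed $K$. Then, for a random $p\in B(x_0,2w)$, with high probability $\frac13\Lambda_p$ contains a vector within $1/w$ of $v$.
\end{claim}

\begin{proof}
Choose also a random index $i$ and a random plane $H$ through $p$ and $x_i$. Fix a small $\gamma>0$. Let $\mathcal G$ be the event that $H$ makes an angle at least $\gamma$ with $v$ and with all shortest vectors of the four types adjacent to $\Lambda_p$.

These boundedly many directions do not depend on $i$ or $H$. Unless $p$ is close to the line $x_0+\R v$ on the scale $w$, the direction of $x_i-p$ is close to one of them only for a small fraction of the indices. For the other indices, few planes $H$ are nearly parallel to one of them. Hence the upper limit of $\Pr(\text{not }\mathcal G)$ tends to $0$ with $\gamma$.

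Let $U$ be the open $1$-neighborhood of the disk $H\cap B(p,Kw)$, where $K$ is a large multiple of $1/\gamma$. We claim that, on $\mathcal G$ and outside an event of probability $o(1)$,
\begin{equation}\label{slice}
E(U)=o(1),\qquad g_{px_i}(x_i)=x_i+o(1).
\end{equation}

Fix $y\in Y$ at distance $b$ from the line $x_0+\R v$, and put $\rho_i=1+|y-x_i|$. Given $i$, the direction of $p-x_i$ and the normal of $H$ have bounded densities. So $y$ is within $6$ of $H$ with probability $O(\rho_i^{-1})$, and within $5$ of $[p,x_i]$ with probability $O(\rho_i^{-2})$. On $\mathcal G$, either event forces $\rho_i\lesssim(1+b)/\gamma$. The sum of $\rho_i^{-1}$ over such indices is $O(1/\gamma)$. Therefore both $E(U)$ and the right-hand side of \eqref{shift} for $[p,x_i]$ have expectation on $\mathcal G$ at most
$$O\bigl(E(B(x_0,(K+3)w))/(\gamma w)\bigr)=o(1).$$
This proves \eqref{slice}.

Develop $U$, based at $p$. Suppose that the curve $\Phi([p,x_i])$ meets a cell whose type is at distance at least $2$ from $\Lambda_p$. Then it meets twin planes $\Pi_1,\Pi_2$ labelled by consecutive edges $\Lambda_p\Lambda'$ and $\Lambda'\Lambda''$. Map each point $q$ of the disk to the pair of signed distances from $\Phi(q)$ to $\Pi_1$ and $\Pi_2$. On $\mathcal G$, the differential of this map is within $o(1)$ of a constant matrix whose inverse has norm $O(1/\gamma)$. So the map is injective, and its image contains a disk of radius $\gtrsim\gamma Kw$ about the image of $p$.

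The images of $p$ and of the two meeting points have norm $O(w)$, and the last two lie on the two coordinate axes. By the choice of $K$, the segments joining these two images to $(0,0)$ lift to the disk. Thus $\Pi_1$ and $\Pi_2$ remain twin planes up to a common point, contradicting Observation~\ref{persist}.

It follows that all cells along the curve have their edge vectors in $\frac13\Lambda_p$, and hence their vertices in $p^*+\frac13\Lambda_p$. One of these vertices is $g_{px_i}(x_i)$. Letting $\gamma\to0$ slowly, we conclude that with high probability $x_i$ is within $o(1)$ of $p^*+\frac13\Lambda_p$.

So, with high probability over $p$, this holds for at least $90\%$ of the indices. Every positive integer $j\le w/2$ is a difference of two such indices, and thus $jv$ is within $o(1)$ of some $\tau_j\in\frac13\Lambda_p$. Discreteness gives $\tau_{j+1}=\tau_j+\tau_1$. Hence $|v-\tau_1|=o(1/w)$.
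\end{proof}

We also need to know that many successive reflections cannot imitate a slow rotation. For a set $S$ and $s>0$, put
$$P_s(S)=\sum_{y\in Y,\ \dist(y,S)\le s}e(y)\,(1+\dist(y,S))^{-11/6}.$$

\begin{claim}\label{twins}
There are $c,s_1>0$ with the following property. Let $s\ge s_1$ and $P_{2s}(\{p\})\le cs^{-2/3}$, and choose $q,q'\in B(p,s/100)$ independently. Then, with probability at least $0.9$, the segment $[q,q']$ is clean and $\dist(\Lambda_q,A_{qq'}\Lambda_{q'})\le2$.
\end{claim}

We postpone its proof to Appendix~A.

\subsection{Case $d=3$, finishing the proof}

Let $t$ range over the powers of $2$ in $[n^{0.99},n/10]$. There are $\gtrsim\log n$ of them. Put
$$\Omega_t=\{n-3t\le|x|\le n-t/2\},\qquad
\xi_t(u)=\sum_{i>n-4t}\theta_i^2\Bigl(\frac{n+1-i}{t}\Bigr)^{1/2},$$
where the sum refers to the chain of $u$ and is zero if $u$ is not $L$-reached. We have $\sum_tE(\Omega_t)\lesssim Ln^2$ and $\sum_t\xi_t(u)\lesssim\sum_i\theta_i^2\lesssim L$. As $L=o(\log n)$, we can fix $t$ such that $E(\Omega_t)=o(n^2)$ and the mean of $\xi_t$ is $o(1)$.

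Put $w=\lfloor\sqrt t\rfloor$ and $S=\{n-2t\le|x|\le n-t\}$. Call a point $p$ \emph{aligned} if $\frac13\Lambda_p$ contains a vector $\tau_p$ with $|\tau_p-\nu(p)|\le C/w$, where $C$ is a large constant.

\begin{observation}\label{most}
A random point of $S$ is aligned with high probability.
\end{observation}

\begin{proof}
Choose a random $z\in S$. Put $u=\nu(z)$ and $j=\lfloor|z|\rfloor$, and consider the chain of $u$. The following statements hold with high probability.

By the Cauchy--Schwarz inequality, $\sum_{i>j}\theta_i\lesssim\sqrt{t\xi_t(u)}=o(w)$. Hence $|x_j-z|=o(w)$ by Observation~\ref{radial}. The sum of $\theta_i^2$ over $j<i\le j+w$ has expectation $o(w/t)=o(1/w)$, so the corresponding sum of $\theta_i$ is $o(1)$. Hence $x_{j+i}=x_j+i\nu(x_j)+o(1)$ for $0\le i\le w$. Finally, $E(B(z,Kw))$ has expectation $o(w^3/t)=o(w)$ if $K\to\infty$ slowly enough.

Thus Claim~\ref{align} applies. On $B(x_j,2w)\supset B(z,w)$ the vector $\nu$ varies by $O(w/n)=O(1/w)$. So a random point of $B(z,w)$ is aligned with high probability. Since $w=o(t)$, its distribution is within $o(1)$, in total variation, of the uniform distribution on $S$.
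\end{proof}

Put $s=t^{6/11}$ and $h=t^{2/5}$. Choose $p\in S$ at random, and then $q,q'\in B(p,s/100)$ independently. The expectation of $P_{2s}(\{p\})$ is $o(s^{7/6}/t)=o(s^{-2/3})$. By Claim~\ref{twins} and Observation~\ref{most}, with probability at least $1/2$ all of the following hold:
\begin{itemize}
\item $q$ and $q'$ are aligned;
\item $[q,q']$ is clean and $\dist(\Lambda_q,A_{qq'}\Lambda_{q'})\le2$;
\item $q'$ is at distance at least $s/1000$ from the line $\R q$.
\end{itemize}

Let $r=q+h\nu(q)$ and $r'=q'+h\nu(q')$, and consider the plane convex quadrilateral $Q=qq'r'r$. If $y$ is within $5$ of $Q$, then $Q$ is within $O(hs/n)=O(1)$ of the parallelogram at $q$ spanned by $q'-q$ and $h\nu(y)$. So, for fixed $y$, $q-p$ and $q'-p$, this happens for a set of points $p$ of volume $O(sh)$. For the sides of $Q$, the corresponding volumes are $O(s)$ and $O(h)$. Therefore, with high probability,
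$$E(Q)\le\frac{sh}t=o(1),\quad E([q,q'])+E([r,r'])\le\frac st,\quad E([q,r])+E([q',r'])\le\frac ht.$$
Fix points with all these properties. As $Q$ is clean, transport inside $Q$ does not depend on the path.

By Observation~\ref{types}, the vectors $\tau_q$ and $A_{qq'}\tau_{q'}$ both belong to $\frac1{27}\Lambda_q$. By \eqref{rot} they differ by $o(1)$, so they are equal. Put $\Psi(x)=g_{qx}(x)$. Applying \eqref{shift} to the two radial sides, we see that both $\Psi(r)-\Psi(q)$ and $\Psi(r')-\Psi(q')$ equal $h\tau_q+O(h/w+h^2/t)$. Applying \eqref{length} to the other two sides then gives
$$|r-r'|-|q-q'|\lesssim\frac hw+\frac{h^2}t+\frac st+\frac{s^3}{t^2}\lesssim t^{-0.1}.$$

On the other hand, the radial sides diverge. Projecting $r-r'$ onto $q-q'$ and using $n\le t^{100/99}$, we get
$$|r-r'|-|q-q'|\ge h\,\frac{(|q|+|q'|)\bigl(1-\nu(q)\cdot\nu(q')\bigr)}{|q-q'|}\gtrsim\frac{hs}n\ge t^{-0.07}.$$
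This contradiction completes the proof of Lemma~\ref{obstruction}.

\section{Discussion}

Theorem~\ref{main} shows that in the plane and in space the contact condition costs more than any constant multiple of the boundary term. Our proof uses compactness, so it gives no explicit constants and no information about small $n$. We do not know whether $(\delta_d(2n)^d-f_d(n))/(n^{d-1}\lambda_d(n))$ converges for $d=2,3$. For $d=8,24$ we have only bounded the loss from above, and we leave open whether the factor $\log\log n$ is necessary.

\begin{thebibliography}{99}
\bibitem{FH} L.~Fejes T\'oth and A.~Heppes. A variant of the problem of the thirteen spheres. \emph{Canad. J. Math.} 19 (1967).
\bibitem{G} A.~Golovanov. On the maximum size packings of disks with kissing radius 3. \emph{Mosc. J. Comb. Number Theory} 11 (2022); arXiv:2205.15949.
\bibitem{FL} Z.~F\"uredi and P.\,A.~Loeb. On the best constant for the Besicovitch covering theorem. \emph{Proc. Amer. Math. Soc.} 121 (1994).
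\bibitem{ES} M.~Elkin and S.~Solomon. Steiner shallow-light trees are exponentially lighter than spanning ones. \emph{SIAM J. Comput.} 44 (2015).
\bibitem{So} S.~Solomon. Euclidean Steiner shallow-light trees. \emph{J. Comput. Geom.} 6 (2015).
\bibitem{KM} R.\,V.~Kohn and S.~M\"uller. Surface energy and microstructure in coherent phase transitions. \emph{Comm. Pure Appl. Math.} 47 (1994).
\bibitem{Th} F.~Theil. A proof of crystallization in two dimensions. \emph{Comm. Math. Phys.} 262 (2006).
\bibitem{FTh} L.~Flatley and F.~Theil. Face-centered cubic crystallization of atomistic configurations. \emph{Arch. Ration. Mech. Anal.} 218 (2015).
\bibitem{EG} K.\,R.~Elder and M.~Grant. Modeling elastic and plastic deformations in nonequilibrium processing using phase field crystals. \emph{Phys. Rev. E} 70 (2004).
\bibitem{H} T.\,C.~Hales. A proof of the Kepler conjecture. \emph{Ann. of Math.} 162 (2005).
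\bibitem{V} M.~Viazovska. The sphere packing problem in dimension 8. \emph{Ann. of Math.} 185 (2017).
\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.\,D.~Miller, D.~Radchenko and M.~Viazovska. The sphere packing problem in dimension 24. \emph{Ann. of Math.} 185 (2017).
\bibitem{FT} L.~Fejes T\'oth. \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}. Springer, 1953.
\bibitem{DSP} T.\,C.~Hales. \emph{Dense Sphere Packings: A Blueprint for Formal Proofs}. Cambridge University Press, 2012.
\bibitem{Sw} S.~\'Swierczkowski. On chains of regular tetrahedra. \emph{Colloq. Math.} 7 (1959).
\end{thebibliography}

\appendix
\section{Proof of Claim~\ref{twins}}

\subsection{Two auxiliary statements}

We choose constants in the following order: $s_1$ large, $c_1$ small, $K$ large, and $c_0$ small. We prove two statements for all $s\ge s_1$ by a joint induction.

\begin{itemize}
\item[$(\mathrm A_s)$] If $\Delta$ is the boundary of a triangle of diameter at most $s$ and $P_s(\Delta)\le c_0s^{-2/3}$, then the transport around $\Delta$ has linear part $I$.
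\item[$(\mathrm B_s)$] If $P_{2s}(\{p\})\le c_1c_0s^{-2/3}$, then there is a type $M_p$ such that, for at least $99\%$ of the points $q\in B(p,s/100)$, the segment $[p,q]$ is clean and $\dist(A_{pq}\Lambda_q,M_p)\le1$.
\end{itemize}

Any set with $P_s\le c_0$ is clean, so the transport in $(\mathrm A_s)$ is defined.

Call a random segment $J\subset B(p,s/20)$ \emph{spread} if, for all $y$ and $r$, it meets $B(y,r)$ with probability $O(r^2/|y-p|^2)$. Since $11/6<2$, the expectation of $(1+\dist(y,J))^{-11/6}$ is then $O((1+|y-p|)^{-11/6})$. Hence
\begin{equation}\label{spread}
\mathbb E\,P_s(J)\lesssim P_{2s}(\{p\}).
\end{equation}
The segment from $p$ to a random point of $B(p,s/20)$ with density $O(s^{-3})$ is spread. So is the segment between two independent such points.

\subsection{$(\mathrm A_s)$ implies $(\mathrm B_s)$}

For $q\in B(p,s/100)$, put $\varphi(q)=A_{pq}\Lambda_q$ if $[p,q]$ is clean, and $\varphi(q)=\Lambda_p$ otherwise. This random variable takes finitely many values in the tree containing $\Lambda_p$. Let $M$ be a median, that is, a vertex such that every branch at $M$ has probability at most $1/2$.

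Fix one of the twelve paths $M,M',M''$ of length $2$. Let $H_1$ and $H_2$ be the sets of types separated from $M$ by the edges $MM'$ and $M'M''$, respectively. Let $m_1,m_2$ be the unit normals determined by these edges, and let $m_3$ be a unit vector orthogonal to both. Choose $q_1,q_2,q_3\in B(p,s/100)$ independently, and define $z$ by
$$z\cdot m_j=q_j\cdot m_j\qquad(j=1,2,3).$$
Then $z\in B(p,3s/100)$, and $z$ has density $O(s^{-3})$.

The segment $[q_1,z]$ is spread. Indeed, it lies in a plane orthogonal to $m_1$. The height of this plane and the positions of the two endpoints in it have joint density $O(s^{-5})$. Meeting $B(y,r)$ confines the height to an interval of length $2r$, and the pair of endpoints to a set of measure $O(rs^3)$. The same applies to $[q_2,z]$.

Let $G$ be the union of the boundaries of the triangles $pq_1z$ and $pq_2z$. By \eqref{spread} and the choice of $c_1$, with probability at least $1-10^{-4}$ we have
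\begin{equation}\label{smallP}
P_s(G)\le c_0s^{-2/3}.
\end{equation}

We show that under \eqref{smallP} one cannot have both $\varphi(q_1)\notin H_1$ and $\varphi(q_2)\in H_2$. Suppose otherwise. Put $\rho=s^{1/3}$ and $A=A_{zp}$, and let $U_j$ be the open $\rho$-neighborhood of $[q_j,z]$, $j=1,2$. Then $E(U_j)\lesssim\rho^2P_s(G)\le c_0$. Develop each $U_j$, based at $z$, using the same partition of unity. By \eqref{shift} and the bound on the differential, each development moves points by $O(c_0\rho)$. So its image contains the $\rho/2$-neighborhood of $[q_j,z]$, and the two tilings agree on $B(z,\rho/4)$.

Within $O(1+c_0\rho)$ of $q_j$ there is a developed cell of type $A_{zq_j}\Lambda_{q_j}$. By $(\mathrm A_s)$, this type is $A\varphi(q_j)$. The segment $[q_j,z]$ is orthogonal to $m_j$, and $|Am_j-m_j|\lesssim c_0s^{-2/3}$ by \eqref{rot}. Hence there is a segment orthogonal to $Am_j$ that starts in the interior of this cell, stays within $O(1+c_0\rho)$ of $[q_j,z]$, and ends at a point $z_j\in B(z,\rho/100)$.

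This segment meets no twin plane with normal $Am_j$. Such a plane would contain it, and by Observation~\ref{persist} would remain a twin plane up to the interior of the initial cell. Thus $z_1$ lies in a cell whose type is outside $AH_1$, and $z_2$ in a cell whose type is in $AH_2$.

The segment $[z_1,z_2]$ therefore meets twin planes with normals $Am_1$ and $Am_2$. They pass within $\rho/100$ of $z$ and make the angle $\arccos\frac13$, so they intersect in $B(z,\rho/4)$. This contradicts Observation~\ref{persist}.

By independence, $\frac12\Pr(\varphi\in H_2)\le10^{-4}$. Summing over the twelve paths, and discarding the segments that are not clean, we obtain $(\mathrm B_s)$ with $M_p=M$.

\subsection{Finishing the proof of Claim~\ref{twins}}

If $s_1\le s\le Ks_1$ and $c_0$ is small enough, then the hypothesis of $(\mathrm A_s)$ makes the filled triangle clean. So $(\mathrm A_s)$ holds by homotopy invariance.

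Assume $(\mathrm A_s)$ and $(\mathrm B_s)$, and let $\Delta$ satisfy the hypothesis of $(\mathrm A_{Ks})$. Divide $\Delta$ into $O(K)$ segments $[p,p']$ of length at most $s/200$. The quantities $P_{2s}(\{p\})$, $P_{2s}(\{p'\})$ and $P_s([p,p'])$ are at most $K^{-2/3}c_0s^{-2/3}$. For large $K$, the types $M_p$ and $M_{p'}$ are therefore defined.

A random $q\in B(p,s/200)$ satisfies the conclusion of $(\mathrm B_s)$ for both $p$ and $p'$ with probability at least $0.84$. By \eqref{spread}, the triangle $pp'q$ satisfies the hypothesis of $(\mathrm A_s)$ with probability at least $1/2$. For a point $q$ with both properties we have $A_{pq}=A_{pp'}A_{p'q}$, and hence
$$\dist(M_p,A_{pp'}M_{p'})\le2.$$

Going around $\Delta$, we see that the linear part $A$ of its transport moves $M_p$ by a distance $O(K)$ in the tree. Only finitely many orthogonal maps do so, and up to conjugation their set does not depend on $M_p$. Those other than $I$ are thus separated from $I$ by a positive amount depending only on $K$. But $\|A-I\|\lesssim c_0$ by \eqref{rot}, so $A=I$ for small $c_0$. This proves $(\mathrm A_{Ks})$ and completes the induction.

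Finally, let $p,q,q'$ be as in Claim~\ref{twins}, with $c=c_1c_0$. By $(\mathrm B_s)$, with probability at least $0.98$ both $A_{pq}\Lambda_q$ and $A_{pq'}\Lambda_{q'}$ are within distance $1$ of $M_p$. By \eqref{spread} and $(\mathrm A_s)$, with probability at least $0.99$ the boundary of the triangle $pqq'$ is clean and $A_{pq'}=A_{pq}A_{qq'}$. Together these give $\dist(\Lambda_q,A_{qq'}\Lambda_{q'})\le2$. \qed

\end{document}
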